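# Optimal Face-to-Face Evacuation of Two Robots from a Disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two robots of maximum speed 1 start at the center of a unit disk and must both reach an *exit* hidden on its perimeter. They can exchange information only when they occupy the same point, which is known as the *face-to-face* model. The optimal worst-case evacuation time has been open since the problem was posed in 2014. The best known lower and upper bounds are $5.255$ and $5.6234$.

We determine the optimum exactly. It equals
$$c^*=1+\pi+3\sin\gamma-\gamma\approx 5.61628,$$
where $\gamma\approx1.5217$ solves $2\sin(\gamma-\sin\gamma)=\sin\gamma$. As in energy-efficient group search on a line, the evacuation time is fixed as a deadline, and robots that know the exit slow down so as to meet it exactly. This turns evacuation into an explicit geometric condition on two curves. We satisfy the condition with a new algorithm that searches most of the last arc from the inside out. We then prove that no deterministic algorithm satisfies it for an earlier deadline.

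## 1 Introduction

The study of search for a hidden target in a continuous domain goes back to Bellman [3] and Beck [2]. In *group search*, also called *evacuation*, several robots look for an exit, and the cost is the time at which the last of them reaches it. This cost depends on how the robots communicate. With wireless communication a discovery is known to everybody at once. With face-to-face (F2F) communication the finder has to intercept a partner who is still searching elsewhere.

Czyzowicz et al. [8] introduced evacuation from the unit disk. For two wireless robots they proved that the optimal time is $1+2\pi/3+\sqrt3$. For two F2F robots they left a gap, which later papers narrowed as follows.

| Reference | Lower bound | Upper bound |
|---|---|---|
| Czyzowicz et al., 2014 [8] | 5.199 | 5.740 |
| Czyzowicz et al., 2015 [11] | 5.255 | 5.628 |
| Brandt et al., 2017 [4] | | 5.625 |
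| Disser and Schmitt, 2019 [12] | | 5.6234 |

In all of these algorithms the robots walk to a common point of the perimeter and search it in opposite directions. The improvements come from *cuts*. In a cut, a robot moves into the interior, where it is easier to intercept, and then resumes its search at the point where it left off. Disser and Schmitt use two cuts and suggest that further cuts may help. This leaves two questions.

1. Is there a better way to search than adding more cuts?
2. What is the optimal evacuation time over *all* deterministic algorithms?

### 1.1 Our results

We answer both questions. We give an algorithm with evacuation time $c^*\approx5.61628$ (Theorem 3.3), and we prove that every deterministic algorithm needs time at least $c^*$ (Theorem 4.5). The lower bound assumes nothing about symmetry, smoothness, or the order in which the perimeter is searched. All numerical steps are evaluations of elementary functions at a few stated points.

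The approach has a parallel in the work of Czyzowicz et al. [9] on the energy consumption of group search on a line. There the evacuation time is a constraint rather than the objective. The exploration is built from phases that respect the space-time cone forced by this constraint, and after the exit is found the robots use their slack to slow down and arrive exactly at the deadline.

In [9] slowing down saves energy. We use it to make the rendezvous time explicit. The usual analysis on the disk works with the *earliest* possible rendezvous, which is the root of a transcendental equation. If the robots aim for the deadline instead, they can always meet halfway between the discovery and the deadline. The cone is then replaced by an intersection of shrinking discs (Theorem 3.1), and both of our bounds follow from this description.

### 1.2 Related Work

On the line, the optimal competitive ratio for one robot is 9 (see [1]). Chrobak et al. [5] showed that a group of F2F robots cannot do better. The cone property used in [9] is due to them.

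On the disk, the closest works are those in the table. Their bounds are also the most recent ones reported in [13]. We reuse several of their ideas. Our first search phase is that of [8], and arguing from the length of the unexplored perimeter also originates there. Interior detours and planned meetings were introduced in [11]. The sufficiency half of Theorem 3.1 is a deadline form of the meeting protocol of [8, 11]. What is new is the order in which the last arc is searched, and the lower bound argument.

Related problems include trade-offs between average and worst-case F2F evacuation time [6], F2F evacuation from triangles and squares [7], and wireless evacuation with distinct speeds [14]. The survey [10] covers further variants.

**Paper Organization:** Section 2 fixes the model and the constants. Section 3 presents the geometric condition and the algorithm, and Section 4 presents the lower bound. Proofs not given in the main text are in the Appendix.

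## 2 Preliminaries

Robots $A$ and $B$ start at the origin at time 0. The exit is a point of the unit circle, and a robot detects it only by standing on it. The *evacuation time* of an algorithm is the supremum, over all exits, of the time by which both robots have reached the exit.

**Robot model:** The robots are deterministic, share a coordinate system, and know each other's programs. They move at any speed up to 1. A robot observes its partner, and can talk to it, only when the two are at the same point. Our algorithm stays in the disk, while our lower bound also allows the robots to leave it.

▶ **Problem $\mathrm{DE}_c$:** Design an F2F algorithm for two robots with evacuation time at most $c$.

**Countdown:** The *exploration trajectories* $A(t),B(t)$ are the paths followed when there is no exit. We call $r=c-t$ the *countdown* at time $t$, and write $X[r]:=X(c-r)$ for $X\in\{A,B\}$. For a point $p$ of the circle, $T(p)$ is the first time at which an exploration trajectory visits $p$. We set
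$$\rho(p):=c-T(p),\qquad \sigma:=c-1-\pi .$$
The circle can first be reached at countdown $\pi+\sigma$.

**Arcs and chords:** Let $P(\varphi)=(\cos\varphi,\sin\varphi)$. We identify intervals of angles with arcs, and write $|F|$ for the length measure of a subset $F$ of the circle. For $x\in[0,2\pi]$ and $r\in[0,2]$, let
$$\operatorname{ch}(x):=2\sin\tfrac x2,\qquad a(r):=2\arcsin\tfrac r2,\qquad g(r):=2r-a(r).$$
The chord length $\operatorname{ch}$ is concave, subadditive and 1-Lipschitz, and $x-\operatorname{ch}(x)\le x^3/24$. On $[0,\pi]$ it is increasing, with inverse $a$. The function $a(r)-r$ is increasing. The function $g$ is concave, with maximum $g(\sqrt3)=2\sqrt3-2\pi/3<1.37$.

**Constants:** The function $2\sin(x-\sin x)-\sin x$ has positive derivative on $[1.5,\pi/2]$ and changes sign between $1.5216$ and $1.5217$. Let $\gamma$ be its root there, and put
$$m:=\sin\gamma,\qquad \theta:=\gamma-m,\qquad \sigma^*:=2m-\theta=3m-\gamma,\qquad c^*:=1+\pi+\sigma^*.$$
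The following facts are immediate from the definitions.

**Observation 2.1.** *We have $2\sin\theta=m$, $a(m)=2\theta$, $a(2m)=2\gamma$, and*
$$g(m)=g(2m)=2\sigma^*-2m. \tag{1}$$
*Moreover $0.99879<m<0.99880$, $\;0.5228<\theta<0.5230$, and $1.4746<\sigma^*<1.4748$.*

## 3 Solving $\mathrm{DE}_c$ for $c=c^*$

### 3.1 A Key Ingredient: Rendezvous at Half the Countdown

The next theorem describes exactly which exploration trajectories are compatible with a given deadline.

**Theorem 3.1** (Proof in Appendix A.1). *Two 1-Lipschitz curves $A,B$ starting at the origin are the exploration trajectories of a solution to $\mathrm{DE}_c$ if and only if every point $p$ of the circle has $\rho(p)\ge0$ and*
$$\big|X[\rho(p)/2]-p\big|\le\rho(p)/2\qquad\text{for }X\in\{A,B\}. \tag{2}$$
*In that case, for all $r\in[0,c]$,*
$$|X[r]-p|\le r\qquad\text{whenever }\rho(p)\le2r. \tag{3}$$

Thus, at countdown $r$, both robots must be within distance $r$ of every point that was still unexplored at countdown $2r$.

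### 3.2 Algorithm $\mathcal D$: Exploration, Chase and Return

In the rest of this section $c=c^*$ and $\sigma=\sigma^*$. Define
$$u:=(-\tfrac35,-\tfrac45),\qquad Z:=P(\theta)+0.23\,u,\qquad r_0:=m+\theta-0.1 .$$

▶ **Exploration.** Robot $A$ moves as in the table. In Phases 0–4, robot $B$ follows the mirror image of $A$ in the horizontal axis. The robots meet at the end of Phase 4 and execute Phase 5 together.

| Phase | Countdown $r$ | Movement of $A$ |
|---|---|---|
| 0 | from $c$ to $\pi+\sigma$ | straight to $P(\pi)$ |
| 1 | from $\pi+\sigma$ to $2m$ | $A[r]=P(r-\sigma)$, ending at $P(\theta)$ |
| 2a | from $2m$ to $2m-0.23$ | $A[r]=P(\theta)+(2m-r)u$, ending at $Z$ |
| 2b | from $2m-0.23$ to $r_0$ | straight to $P(0.1)$ at constant speed |
| 3 | from $r_0$ to $m$ | $A[r]=P(\theta+m-r)$, ending at $P(\theta)$ |
| 4 | from $m$ to $m/2$ | $A[r]=(\cos\theta,\;r-m/2)$ |
| 5 | from $m/2$ on | at speed 1 straight to $P(0.1)$, then along the short arc to $P(-0.1)$, then stop |

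▶ **Chase and Return.** Suppose the exit $p$ is first visited at countdown $2r$. If both robots are there, they stop. Otherwise the finder walks straight to the point $X[r]$ of its partner $X$, at the constant speed that gets it there at countdown $r$. The partner keeps to its exploration trajectory until then. Both robots walk back to $p$ at the same speed and arrive at countdown 0.

Unlike a cut, the detour of Phase 2 does not return to its starting point. The robot lands further ahead and searches *backwards* in Phase 3. It thus explores the perimeter during time that a cut would spend in the interior.

### 3.3 Performance Analysis

**Lemma 3.2** (Proof in Appendix A.2). *The exploration trajectories of $\mathcal D$ have speed at most 1, visit the whole circle by time $c^*$, and satisfy (2).*

The constants come from two tight cases of (2), namely the two visits of $A$ to $P(\theta)$. At countdown $2m$ it is at distance exactly $2m$ from $B[4m]$. At countdown $m$ it is at distance exactly $m$ from $B[2m]=P(-\theta)$. The values $u$, $0.23$ and $0.1$ have some slack and were chosen to keep the verification short.

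Lemma 3.2 and Theorem 3.1 give the upper bound.

**Theorem 3.3.** *Algorithm $\mathcal D$ has evacuation time at most $c^*$.*

## 4 No Algorithm Solves $\mathrm{DE}_c$ for $c<c^*$

Throughout this section and Appendix B, suppose that some algorithm solves $\mathrm{DE}_c$ with $c<c^*$. It also meets every later deadline, so we may assume that
$$1.4746<\sigma<\sigma^*<1.4748 .$$

We use a *clock* that starts at time 1, when the circle can first be reached. Countdown $s$ corresponds to clock
$$x(s):=\pi+\sigma-s .$$
Let $U(s):=\{p:\rho(p)<s\}$ be the open set of points not visited by clock $x(s)$. The measure of the set visited by a robot is at most the time it spends on the circle. Hence the *waste* $\lambda(s):=2x(s)-(2\pi-|U(s)|)$ is nonnegative, and
$$|U(s)|=2(s-\sigma)+\lambda(s). \tag{4}$$

### 4.1 Critical Pairs

For $s<2$, condition (3) confines $U(s)$ to less than a half circle. A robot must eventually come to an end of this set. When it does, the far side of the circle must have been explored long before. The following definition records this situation.

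Call $(s,r)$ a *critical pair* if $1.9\le s\le2m$, $\;s/2<r\le s$, and the following hold after a suitable rotation or reflection of the disk:

- **(C1)** some robot is at $P(0)$ at clock $x(r)$;
- **(C2)** the arc $[0,a(r)]$ has been visited by clock $x(s)$;
- **(C3)** the arc $[a(r),2\pi-a(r)]$ has been visited by clock $x(2r)$.

**Lemma 4.1** (Proof in Appendix B.1). *If $1.9\le s\le2m$ and $|U(s)|>a(s/2)$, then there is a critical pair $(s,r)$ with $a(r)\ge|U(s)|$.*

The natural way to achieve (C2) and (C3) is for one robot to search towards $P(0)$ until clock $x(s)$, while the other searches in the opposite direction until clock $x(2r)$. The length that this leaves uncovered is the *deficit*
$$\delta(s,r):=2\pi-a(r)-x(s)-x(2r)=g(r)+s-2\sigma. \tag{5}$$

### 4.2 Positive Deficits and the Lower Bound

If the deficit is positive, both robots have to work in the arc $[0,a(r)]$ after clock $x(2r)$. They must then pass over or skip parts of the circle, and the next lemma bounds the cost of doing so.

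**Lemma 4.2** (Proof in Appendix B.2). *Let $0\le y\le z<2\pi$. A curve with endpoints $P(y)$ and $P(z)$ that visits a subset of the arc $[y,z]$ of measure $\mu$ has length at least $\mu+\operatorname{ch}(z-y-\mu)$.*

For $r\le1.9$, the arc in (C3) is too long for one robot, and the cost exceeds the time available.

**Lemma 4.3** (Proof in Appendix B.3). *No critical pair $(s,r)$ has both $r\le1.9$ and $\delta(s,r)>0$.*

For larger $r$, one robot may be able to cover that arc alone. In this case we show that the robots waste a substantial amount of time.

**Lemma 4.4** (Proof in Appendix B.4). *If $(2m,r)$ is a critical pair with $r>1.9$ and $\delta(2m,r)>0$, then $\lambda(1.9)\ge0.36$.*

This waste leaves enough of the circle unexplored to produce a second critical pair, to which Lemma 4.3 applies. We obtain our main result.

**Theorem 4.5.** *The optimal evacuation time of two face-to-face robots from the unit disk is exactly $c^*=1+\pi+3\sin\gamma-\gamma\approx5.61628$.*

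**Proof:** The upper bound is Theorem 3.3. For the lower bound, consider the algorithm assumed at the start of this section.

By (4), $|U(2m)|>2(2m-\sigma^*)=2\theta=a(m)$. Lemma 4.1 gives a critical pair $(2m,r)$ with $m<r\le2m$. By (1), (5) and the concavity of $g$,
$$\delta(2m,r)\ge2(\sigma^*-\sigma)>0 .$$
Lemma 4.3 forces $r>1.9$. Lemma 4.4 and (4) then give
$$|U(1.9)|>0.85+0.36=1.21>a(0.95).$$

Applying Lemma 4.1 again, we obtain a critical pair $(1.9,r')$ with $\operatorname{ch}(1.21)<r'\le1.9$. At the ends of this range,
$$g(\operatorname{ch}(1.21))=4\sin(0.605)-1.21>1.06,\qquad g(1.9)>1.29 .$$
By concavity, $\delta(1.9,r')>1.06+1.9-2\cdot1.4748>0$. This contradicts Lemma 4.3. ∎

## A Proofs for Section 3

### A.1 Theorem 3.1

**Proof:** *Necessity.* Consider a solution to $\mathrm{DE}_c$, and place the exit at $p$. Until time $T=T(p)$ the execution coincides with the one without an exit, so $T\le c$. Put $t^*=(c+T)/2$, so that $t^*-T=c-t^*=\rho(p)/2$.

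Let $Y$ be a robot that is at $p$ at time $T$. It satisfies (2) by the speed bound. Suppose that the other robot $X$ violates (2). Then for every $t\in[T,t^*]$,
$$|X(t)-p|\ge|X(t^*)-p|-(t^*-t)>t-T .$$
With or without the exit, $Y$ is within distance $t-T$ of $p$ at time $t$. So during $[T,t^*]$ the exploration trajectory of $X$ meets neither $p$ nor $Y$, in either execution.

Robot $X$ therefore makes the same observations in both executions, and follows its exploration trajectory until $t^*$. At that time it has not reached $p$ and is more than $c-t^*$ away from it. It misses the deadline, a contradiction.

*Sufficiency.* Use the Chase and Return rule of Section 3.2. A robot that reaches the exit $p$ can compute $T(p)$, so it knows whether it is the first visitor. By (2), the chase and the return have speed at most 1. The partner may learn of the exit early or notice that the finder is absent. In either case it continues along its exploration trajectory until the scheduled rendezvous. Both robots are at $p$ at time $c$.

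Finally, (3) follows from (2) and $|X[r]-X[\rho(p)/2]|\le r-\rho(p)/2$. ∎

### A.2 Lemma 3.2

**Proof:** We have $Z\approx(0.7284,0.3154)$. Phase 2b has length $|Z-P(0.1)|<0.344$ and duration $m-\theta-0.13>0.345$. All other movements have speed 1. Phase 5 has length less than $0.17+0.2<m/2$. So the whole circle is visited before the deadline.

A robot that is at $p$ at time $T(p)$ satisfies (2) automatically. This covers the points first visited in Phase 5. By symmetry it remains to check (2) for $X=A$ and the points first visited by $B$ in Phases 1 and 3.

*Points of Phase 3.* Let $p=P(-\varphi)$ with $0.1\le\varphi<\theta$. Then $r=\rho(p)/2=(m+\theta-\varphi)/2$ lies in $[m/2,m]$. So $A[r]=(\cos\theta,h)$ with $h=r-m/2\ge0$. The inner product $A[r]\cdot P(-\varphi)=\cos\theta\cos\varphi-h\sin\varphi$ does not increase if $\varphi$ is replaced by $\theta$ with $h$ fixed. Hence
$$|A[r]-p|\le|A[r]-P(-\theta)|=h+\sin\theta=r .$$

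*Points of Phase 1.* These are the points $Q(r):=P(\sigma-2r)$ with $m\le r\le(\pi+\sigma)/2$, and $\rho(Q(r))=2r$. We show that $|A[r]-Q(r)|\le r$, according to the phase of $A$ at countdown $r$.

*Case 1: Phase 1.* The claim is trivial for $r\ge2$. For $2m\le r\le2$ the distance is $\operatorname{ch}(3r-2\sigma)$. The function $\operatorname{ch}(3r-2\sigma)-r$ is concave on this interval. At $r=2m$ it has value $\operatorname{ch}(2\gamma)-2m=0$ and derivative $3\cos\gamma-1<0$. So it is nonpositive.

*Case 2: Phase 2a.* Write $r=2m-t$ with $0\le t\le0.23$, and put $\beta=\gamma-t$. Then $Q(r)=P(\theta-2\beta)$, so
$$Q(r)-P(\theta)=2\sin\beta\,\big(\sin(\theta-\beta),\,-\cos(\theta-\beta)\big).$$
The inner product of this vector with $u$ is $2\sin\beta\cos(\beta-\alpha)$, where $\alpha:=\theta+\arctan\frac34\in(1.166,1.167)$. Therefore
$$|A[r]-Q(r)|^2=4\sin^2\beta+t^2-4t\sin\beta\cos(\beta-\alpha).$$
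Using $m^2-\sin^2\beta=\sin t\,\sin(2\gamma-t)$, we get
$$\frac{r^2-|A[r]-Q(r)|^2}{4}=\sin t\,\sin(2\gamma-t)+t\left(\frac{\sin\alpha+\sin(2\beta-\alpha)}2-m\right).$$
Here $\sin t\ge0.99t$, $\;\sin(2\gamma-t)\ge\sin2\gamma>0.098$, and $\sin\alpha>0.919$. Also $2\beta-\alpha\in(1.41,1.878)$, so $\sin(2\beta-\alpha)>0.953$. The right side is thus at least $0.097t-0.064t\ge0$.

*Case 3: Phase 2b.* Here $1.42<r<2$. By convexity it suffices to show that both $P(0.1)$ and $Z$ are within distance $r$ of $Q(r)$.

Since $g(r)<1.37<\sigma-0.1$, we have $0<2r-\sigma+0.1<a(r)$. This gives $|P(0.1)-Q(r)|<r$.

Write $Z=kP(\zeta)$, where $0.793<k<0.795$ and $0.408<\zeta<0.41$. Let $\nu:=\sigma+\pi/2-\zeta\in(2.635,2.638)$. Since $2r>\nu$,
$$|Z-Q(r)|^2=1+k^2+2k\sin(2r-\nu)\le1+k^2+2k(2r-\nu).$$
Consequently
$$r^2-|Z-Q(r)|^2\ge(r-2k)^2+2k\nu-1-5k^2>4.179-1-3.161>0 .$$

*Case 4: Phase 3.* The angle between $A[r]$ and $Q(r)$ is $(\theta+m-r)+(2r-\sigma)=2\theta+(r-m)$. As $\operatorname{ch}$ is 1-Lipschitz, their distance is at most $\operatorname{ch}(2\theta)+r-m=r$. ∎

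## B Proofs for Section 4

### B.1 Lemma 4.1

**Proof:** By (3), $U(s)$ lies in the disc of radius $s/2<1$ around $A[s/2]$. This disc meets the circle in an arc shorter than $\pi$. Let $H$ be the smallest closed subarc of it that contains $U(s)$. Let $q,q'$ be the endpoints of $H$, and let $h$ be its length, so that $|U(s)|\le h<\pi$.

Choose sequences $q_n\to q$ and $q_n'\to q'$ in $U(s)$ along which $\rho$ converges, say to $r$ and $r'$ in $[0,s]$. By symmetry assume $r\ge r'$. After passing to a subsequence, the same robot $X$ is at $q_n$ at countdown $\rho(q_n)$ for every $n$. By continuity, $X[r]=q$.

For small $\varepsilon>0$ and large $n$ we have $\rho(q'_n)\le2(r+\varepsilon)$. So (3) gives $|X[r+\varepsilon]-q_n'|\le r+\varepsilon$. In the limit, $\operatorname{ch}(h)=|q-q'|\le r$. Therefore
$$a(r)\ge h\ge|U(s)|>a(s/2),$$
and in particular $r>s/2$.

Choose coordinates with $q=P(0)$ and $H=[-h,0]$. Then (C1) holds. The open set $U(s)$ lies in $(-h,0)$, and $h+a(r)<2\pi$, which gives (C2). By (3), every point of $U(2r)$ is within distance $r$ of $X[r]=P(0)$. Being open, $U(2r)$ lies in $(-a(r),a(r))$, which gives (C3). ∎

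### B.2 Lemma 4.2

**Proof:** We use a classical consequence of the Cauchy–Crofton formula (see [15]). A closed rectifiable plane curve is at least as long as the perimeter of any compact convex subset of its convex hull, where the perimeter of a segment is twice its length.

Let $K$ be the set of points of the arc $[y,z]$ that lie on the curve. It is closed, contains both endpoints, and has measure $\mu'\ge\mu$. Its complement in the arc consists of open arcs whose lengths $d_i$ sum to $z-y-\mu'$. The convex hull of $K$ has perimeter
$$\mu'+\sum_i\operatorname{ch}(d_i)+\operatorname{ch}(z-y).$$
Close the curve with the chord between its endpoints, which has length $\operatorname{ch}(z-y)$. By the classical fact, the original curve has length at least
$$\mu'+\sum_i\operatorname{ch}(d_i)\ \ge\ \mu'+\operatorname{ch}(z-y-\mu')\ \ge\ \mu+\operatorname{ch}(z-y-\mu).$$
The two inequalities hold because $\operatorname{ch}$ is subadditive and 1-Lipschitz. ∎

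### B.3 Lemma 4.3

**Proof:** Suppose that $(s,r)$ is such a pair. Write $a=a(r)$, $\bar a=2\pi-a$, $x_1=x(2r)$, $x_2=x(s)$ and $\delta=\delta(s,r)$. Then
$$\bar a=x_1+x_2+\delta,\qquad x_1<x_2<2.717,\qquad a-r<0.607,\qquad \bar a>3.776 .$$

By (C2) and (C3), the arc $[0,\bar a]$ has been visited by clock $x_2$. Partition it into sets $F_A,F_B$ according to the first visitor, giving ties to one fixed robot. Put $\ell_X:=x_2-|F_X|\ge0$. Then
$$\ell_A+\ell_B=2x_2-\bar a=a-2(s-\sigma)<a-0.85<r. \tag{6}$$

*Step 1: the cost of interleaving.* Let $[y_X,z_X]$ be the smallest interval containing all points of $[0,\bar a]$ that $X$ visits by clock $x_2$. Both intervals exist because $\bar a>x_2$. Let
$$G_X:=z_X-y_X-|F_X| .$$
This is the measure of the part of $[y_X,z_X]$ assigned to the other robot.

Consider a trip of $X$ between $P(y_X)$ and $P(z_X)$, in either direction, within the clock interval $[0,x_2]$. Let $\mu$ be the measure of the part of $F_X$ visited during the trip. Visiting the rest of $F_X$ takes time at least $|F_X|-\mu$ outside the trip. By Lemma 4.2,
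$$\ell_X\ge\operatorname{ch}(G'),\qquad\text{where }G':=z_X-y_X-\mu\in[G_X,\bar a].$$
On $[a,\bar a]$ we have $\operatorname{ch}\ge r$, whereas $\ell_X<r$ by (6). Hence $G_X\le G'<a<\pi$, and so
$$\ell_X\ge\operatorname{ch}(G_X),\qquad z_X-y_X=x_2-\ell_X+G_X\le x_2+G_X-\operatorname{ch}(G_X). \tag{7}$$

In particular $z_X-y_X\le x_2+a-r<3.324<\bar a$. So no robot visits both ends of $[0,\bar a]$ by clock $x_2$. Name the robots so that $y_A=0$ and $z_B=\bar a$.

*Step 2: lower bounds on $G_A$ and $G_B$.* By (C3), $|F_B\cap[a,\bar a]|\le x_1$. Therefore
$$|F_A\cap[a,\bar a]|\ \ge\ j:=\bar a-a-x_1=\pi-\sigma-2(a-r)>0.45 .$$
It follows that $z_A\ge a+j=x_2+\delta$. By (7),
$$\delta\le G_A-\operatorname{ch}(G_A)\le G_A^3/24. \tag{8}$$
Also $|F_B|\ge\bar a-x_2>x_1$, so $F_B$ is not contained in $[a,\bar a]$. Thus $[y_B,z_B]\supseteq[a,\bar a]$, which gives $G_B\ge j$. From (6) and (7) we conclude that
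$$\operatorname{ch}(G_A)+\operatorname{ch}(j)<a-0.85. \tag{9}$$

*Step 3: the contradiction.* If $r\le1.5$, then $a<1.697$ and $a-r<0.197$, so $j>1.27$. The left side of (9) exceeds 1 and the right side is below 1.

If $1.5\le r\le1.9$, concavity gives $g(r)\ge\min\{g(1.5),g(1.9)\}>1.293$. By (5), $\delta>1.293+1.9-2.9496>0.243$, and (8) gives $G_A>1.8$. The left side of (9) exceeds $\operatorname{ch}(1.8)+\operatorname{ch}(0.45)>2$, and the right side is below $1.66$. ∎

### B.4 Lemma 4.4

**Proof:** Write $a=a(r)$, $\bar a=2\pi-a$, $x_0=x(1.9)$, $x_1=x(2r)$, $x_2=x(2m)$ and $\eta=r-1.9$. Then $x_1<x_2<x_0$ and $x_1=x_0-r-\eta$. From $1.9<r\le2m$ and Observation 2.1,
$$2.716<x_0<2.717,\quad x_1>0.62,\quad \eta<0.098,\quad 3.239<\bar a<3.777,\quad \bar a-a>0.196 .$$

The part of $[0,\bar a]$ not visited by clock $x_1$ has measure at least $\bar a-2x_1=x_2-x_1+\delta(2m,r)>x_2-x_1$. By (C2) and (C3), it lies in $[0,a]$ and is visited by clock $x_2$. One robot cannot do this alone, so
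$$\text{each robot visits the arc }[0,a]\text{ at some clock in }(x_1,x_2]. \tag{10}$$

Suppose that $\lambda:=\lambda(1.9)<0.36$. From now on we consider only the clock interval $[0,x_0]$. In it the robots together visit measure $2x_0-\lambda$. Each robot therefore visits measure at least $x_0-\lambda$, and spends time at most $\lambda$ off the circle.

*Step 1: reduction to motion along the circle.* Replace each excursion of robot $X$ between two contacts with the circle by uniform motion along the shorter arc. Before the first contact and after the last, let the new path rest at the point of that contact. Write the new path as $P(\psi_X(\cdot))$, with $\psi_X:[0,x_0]\to\mathbb R$ continuous.

An excursion of duration $\tau<0.36$ is replaced by an arc of length at most $a(\tau)\le1.006\,\tau$. So in any clock interval, the distance travelled by $\psi_X$ exceeds the length of the interval by at most $0.006\lambda<\varepsilon:=0.003$. The range of $\psi_X$ is an interval of length between $x_0-\lambda$ and $x_0+\varepsilon$. Viewed as an arc, it contains every point of the circle that $X$ visits.

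*Step 2: the robot of (C1).* Call this robot $A$. It is at $P(0)$ at clock $x(r)=x_0-\eta$. Normalize $\psi_A(x_0-\eta)=0$, and let $[-n,z]$ be the range of $\psi_A$.

We have $|\psi_A(x_0)|\le\eta+\varepsilon$. Appending a return to 0 gives a path of length at most $x_0+\eta+2\varepsilon$ that visits $-n$ and $z$ and ends at 0. Every such path has length at least $n+z+\min\{n,z\}$. Since $n+z\ge x_0-\lambda$,
$$\min\{n,z\}\le\lambda+\eta+2\varepsilon<0.464. \tag{11}$$

*Step 3: the range of the other robot.* The two ranges cover the arc $[0,\bar a]$. They do not cover the whole circle, because $2x_0+2\varepsilon<2\pi$. Hence $n<a$. Also $z\le x_0+\varepsilon<\bar a$. So $A$ never visits the arc $(z,\bar a]$, and $B$ visits all of it.

By (C3), $B$ is at $P(\bar a)$ at some clock $\tau_0\le x_1$. Normalize $\psi_B(\tau_0)=\bar a$, and let $[y,w]$ be the range of $\psi_B$. It is shorter than $2\pi$ and covers the arc $(z,\bar a]$, so it contains the interval $[z,\bar a]$. Therefore
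$$z\ge y\ge\bar a-x_0-\varepsilon>0.519,\qquad w\le z+x_0+\varepsilon<2\pi .$$
In particular $\psi_B$ takes its values in $(0,2\pi)$, and the minimum in (11) equals $n$.

All visited points lie in the arc $[-n,w]$, so $n+w\ge2x_0-\lambda$. With (11) this gives $w\ge2x_0-2\lambda-\eta-2\varepsilon$, and hence
$$w-\bar a-x_1\ \ge\ x_0+r-\bar a-2\lambda-2\varepsilon\ >\ 2.716+1.9-3.777-0.726\ >\ \varepsilon. \tag{12}$$
Up to clock $x_1$ we have $\psi_B\le\bar a+x_1+\varepsilon$. So $\psi_B$ attains $w$ at some clock $\tau_w>x_1$. By (10), there is also a clock $\tau_b>x_1$ with
$$b:=\psi_B(\tau_b)\le a<\bar a-0.196 .$$

*Step 4: robot $B$ retraces too much.* Recall that $w-y\ge x_0-\lambda$, and that $\psi_B$ travels at most $x_0+\varepsilon$ in total.

*Case 1: $\tau_w<\tau_b$.* The path $\psi_B$ visits $\bar a$, $w$, $b$ in this order, so it traverses $[\bar a,w]$ twice. By (12), its length is at least
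$$(w-y)+(w-\bar a)>x_0-\lambda+0.62>x_0+\varepsilon,$$
a contradiction.

*Case 2: $\tau_b<\tau_w$.* Let $b-d$ be the minimum of $\psi_B$ on $[0,\tau_b]$, so that $d\ge0$. The values taken from clock $\tau_b$ on form an interval that contains $[b,w]$ and has length at most $x_0-\tau_b+\varepsilon$. The earlier values lie in $[b-d,w]$. Hence
$$w-y\le x_0+\varepsilon-(\tau_b-d). \tag{13}$$

If $d\le0.196$, then $\tau_b-d>0.62-0.196>0.392$. If $d>0.196$, note that during $[0,\tau_b]$ the path visits $\bar a$ and $b-d$ in some order and ends at $b$. Therefore
$$\tau_b+\varepsilon\ge(\bar a-b+d)+\min\{\bar a-b,\;d\}>d+0.392 .$$
In both situations $\tau_b-d>0.392-\varepsilon$. Now (13) gives $w-y<x_0-0.386<x_0-\lambda$, again a contradiction.

We conclude that $\lambda(1.9)\ge0.36$. ∎
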